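\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\fkm}{\mathfrak m}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
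\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\renewcommand{\bar}{\overline}

\title[Integrally closed modules with prescribed Fitting ideals]{Integrally closed modules with prescribed Fitting ideals over a two-dimensional regular ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{integral closure, Fitting ideal, indecomposable module, regular local ring}
\subjclass[2020]{Primary 13B22; Secondary 13C05, 13H05}

\begin{document}

\begin{abstract}
We determine which chains of ideals in a two-dimensional regular domain are, up to integral closure, the Fitting ideals of a finitely generated torsion module. The only condition is $J_{k-1}J_{k+1}\subset J_k^2$, as over a principal ideal domain. Over a local ring, every such chain comes from an integrally closed module. We attach to an integrally closed module a factorization of the integral closures of its Fitting ideals, find all factorizations that occur, and compute the colength from them. Over an algebraically closed coefficient field, the modules with a given chain form a smooth variety whose irreducible components correspond exactly to these factorizations. As consequences, we obtain indecomposable modules with the whole chain prescribed, and a characterization of rational surface singularities.
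\end{abstract}

\maketitle

\section{Introduction}

Zariski \cite{Za}, \cite[Appendix 5]{ZS} described all complete (integrally closed) ideals in a two-dimensional regular local ring $(R,\fkm)$: the non-zero ones are closed under products and factor uniquely into simple ones. Lipman \cite{Li} explained these results in terms of line bundles on a desingularization.

Kodiyalam \cite{Ko} began the corresponding theory for modules, using the integral closure of Rees \cite{Re}. For a submodule $M\subset F=R^r$ of rank $r$, put
$$I_k(M)=\Fitt_{r-k}(F/M),\qquad J_k(M)=\bar{I_k(M)}\qquad(0\le k\le r).$$
Thus $I_k(M)$ is generated by the $k$-minors of a matrix whose columns generate $M$. Every finitely generated torsion-free module is such a submodule, with $F=M^{**}$. When $R/\fkm$ is infinite, Kodiyalam showed that $I_r(M)$ is complete if $M$ is integrally closed, and he constructed indecomposable integrally closed modules of every rank with $I_r(M)$ simple. Hayasaka \cite{H1,H2} constructed them for a large class of non-simple monomial ideals and asked which complete ideals can occur. Hayasaka and Kodiyalam settled ranks two and three \cite{HK1,HK2}. Their results in arbitrary rank include the following.

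\begin{Theorem}[\cite{HK2}]\label{HK}
Suppose that $R/\fkm$ is infinite. Let $I$ be a complete $\fkm$-primary ideal, and let $2\le r\le\ord(I)$. There is an integrally closed module $M$ of rank $r$ with $I_r(M)=I$ and $I_k(M)=\fkm^k$ for $k<r$. It is indecomposable if $r<\ord(I)$.
\end{Theorem}

Here only the ideal of maximal minors is free to vary. In dimension one it is the whole chain of Fitting ideals that classifies $F/M$, and the elementary divisor theorem says which chains exist. A structure theory in dimension two therefore has to answer the following.

\begin{Question}\label{Q}
Which sequences of complete ideals have the form
$$\bJ(M)=(J_1(M),\dots,J_r(M)),$$
and what are the integrally closed modules with a given sequence?
\end{Question}

Let $\bJ=(J_1,\dots,J_r)$ be a sequence of non-zero complete ideals, and put $J_0=R$. We call $\bJ$ \emph{log-concave} if
$$J_{k-1}J_{k+1}\subset J_k^2\qquad(1\le k\le r-1).$$
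The elementary divisor theorem over valuation rings shows that this condition is necessary. Our first result says that there is no other condition. The ring need not be local and its residue fields are arbitrary, so $\mathbb Z[t]$ and $\mathbb Z_p[[t]]$ are included.

\begin{Theorem}\label{main1}
Let $R$ be a two-dimensional regular domain, and let $\bJ$ be a sequence of non-zero complete ideals. The following are equivalent.
\begin{enumerate}
\item $\bJ$ is log-concave.
\item There is a finitely generated $R$-module $N$ with $\bar{\Fitt_{r-k}(N)}=J_k$ for $0\le k\le r$.
\end{enumerate}
If $R$ is local, one can take $N=R^r/M$ with $M$ integrally closed.
\end{Theorem}

In a log-concave sequence, $J_k$ need not divide $J_{k+1}$, and $J_r$ may be simple. So direct sums of cyclic modules do not suffice. The theorem fails in every regular local ring of dimension at least three. For normal surface singularities, its analogue characterizes the rational ones (Theorem \ref{sharp}).

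For the second half of Question \ref{Q}, let $R$ be local and $J_r$ be $\fkm$-primary. Let $\cM(\bJ)$ be the set of integrally closed $M\subset R^r$ with $\bJ(M)=\bJ$. Write $J_k^\sharp$ for the product, with multiplicities, of those simple factors of $J_k$ whose Rees valuation $v$ satisfies
$$v(J_{k-1})+v(J_{k+1})>2v(J_k).$$
In Definition \ref{type} we attach to $M\in\cM(\bJ)$ a sequence of complete ideals $\bA(M)=(A_1,\dots,A_{r-1})$, called its \emph{type}. We write $\langle I,I'\rangle$ for the mixed multiplicity $e_1(I|I')$, which is zero if one of the ideals is $R$.

\begin{Theorem}[Theorems \ref{exist}, \ref{length} and \ref{moduli}]\label{main2}
Let $(R,\fkm)$ be a two-dimensional regular local ring, and let $\bJ$ be log-concave with $J_r$ $\fkm$-primary.
\begin{enumerate}
\item A sequence of complete ideals $\bA$ is the type of a module in $\cM(\bJ)$ if and only if $A_k$ divides $J_k^\sharp$ for all $k$.
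\item If $M$ has type $\bA$ and $J_k=A_kB_k$ with $B_k$ complete, then $\ell_R(R/J_r)-\ell_R(F/M)$ equals
$$\sum_{k=1}^{r-1}\big(\langle A_k,J_k\rangle-\langle A_k,J_{k-1}\rangle+\langle B_k,J_{k+1}\rangle-\langle B_k,J_k\rangle\big).$$
\item If $R$ has an algebraically closed coefficient field, then $\cM(\bJ)$ is a smooth quasi-projective variety. Two modules lie in the same irreducible component if and only if they have the same type.
\end{enumerate}
\end{Theorem}

Thus, in the setting of (3), integrally closed modules of every rank are classified, up to deformations preserving $\bJ$, by data made of complete ideals alone. We also compute the dimension of each component. A classification up to isomorphism would contain the problem of classifying any number of subspaces of a vector space (Example \ref{kac}).

The type also detects indecomposability. The next statement extends the last assertion of Theorem \ref{HK} from the sequence $(\fkm,\dots,\fkm^{r-1},I)$ to arbitrary ideals $J_1,\dots,J_{r-1}$.

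\begin{Corollary}[see Theorem \ref{indec}]\label{main3}
Let $R$ and $\bJ$ be as in Theorem \ref{main2}, with $r\ge2$ and $J_1\ne R$. If $J_{r-2}J_r\subset\fkm J_{r-1}^2$, then there is an indecomposable integrally closed module $M$ with $\bJ(M)=\bJ$.
\end{Corollary}

The paper proceeds as follows. In section 2, we translate integrally closed modules into globally generated vector bundles on a blow-up, and define the type. The translation follows Lipman's treatment of ideals and that of reflexive modules by Artin--Verdier \cite{AV} and Esnault \cite{Es}. In section 3, we construct the modules. We start from a diagonal bundle, which has the right Fitting ideals but is seldom globally generated, and reglue it along each exceptional curve separately. This reduces the problem to two lemmas on the projective line. Section 4 proves the length formula and the classification. Section 5 treats indecomposability, and section 6 contains consequences and examples.

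Except in Theorem \ref{sharp}, $R$ is a two-dimensional regular Noetherian domain. When it is local, its maximal ideal is $\fkm$. Length is denoted by $\ell_R$, and multiplicity by $e(\ )$.

\section{Preliminaries}

Fix a sequence $\bJ$ of non-zero complete ideals. There is a composition $\pi:X\to\Spec R$ of finitely many blow-ups of closed points such that each $J_k\cO_X=\cO_X(-D_k)$ is invertible. Put
$$L_k=D_k-D_{k-1}\quad(1\le k\le r),\qquad Z_k=L_{k+1}-L_k\quad(1\le k\le r-1).$$
The letter $C$ always denotes an exceptional curve, that is, an integral curve contracted by $\pi$. Let $Y$ be the union of these curves. We use the following standard facts; see \cite{Li}.

\begin{itemize}
\item[(F1)] $X$ is regular, and $\pi$ is proper, has connected fibres, and is an isomorphism outside $Y$. We have $H^0(\cO_X)=R$ and $H^1(\cO_X)=0$, and $H^2$ vanishes on coherent sheaves. Hence $H^1$ vanishes on globally generated coherent sheaves.
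\item[(F2)] Each $C$ is a projective line over a field. We write $\deg$ for the degree on this line.
\item[(F3)] Put $\chi=\ell_RH^0-\ell_RH^1$ and $D\cdot C=\chi(\cO_C)\deg\cO_C(D)$. Let $K$ be the canonical class. If $Z=\sum z_CC\ge0$ and $\cV$ is a bundle of rank $n$ on $Z$, then
$$\chi(\cO_Z)=-\tfrac12(Z+K)\cdot Z,\qquad \chi(\cV)=n\chi(\cO_Z)+\sum z_C\,\chi(\cO_C)\deg\cV|_C.$$
\end{itemize}

The integral closure of $M\subset F$ is the intersection of the modules $MV$, where $V$ runs over the discrete valuation rings between $R$ and its quotient field. Each $V$ has a centre on $X$, and a locally free sheaf is the intersection of its localizations in codimension one. Therefore
\begin{equation}\label{closure}
\bar M=H^0(X,M\cO_X)\quad\text{if $M\cO_X$ is locally free.}
\end{equation}
By Zariski's product theorem, $H^0(\cO_X(-2D_k))=J_k^2$. So $\bJ$ is log-concave if and only if
\begin{equation}\label{incr}
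0\le L_1\le L_2\le\dots\le L_r.
\end{equation}

The next lemma is a variant for coherent sheaves of \cite[Theorem 12.1]{Li}.

\begin{Lemma}\label{gg}
\begin{enumerate}
\item A coherent sheaf $\cF$ on $X$ is globally generated if every $\cF|_C$ is.
\item Let $R$ be local, and let $W\subset X$ be a closed subscheme whose support contains the closed fibre. A vector bundle on $W$ is trivial if it is trivial on every $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\cH$ be the quotient of $\cF$ by the subsheaf generated by global sections. By (F1), $H^0(\cH)=0$ and $\cH$ is an $\cO_Z$-module for some $Z=\sum z_CC\ge0$. Every $\cH|_C$ is globally generated. We show by induction on $Z$ that a sheaf with these three properties is zero.

If $Z\ne0$, then $\chi(\cO_Z)>0$, so $(Z+K)\cdot C<0$ for some $C\le Z$. Since $(C+K)\cdot C=-2\chi(\cO_C)$, this means that $\deg\cO_C(C-Z)\ge-1$. The subsheaf $\cH'=\cO_X(C-Z)\cH$ is a quotient of $\cH|_C\otimes\cO_C(C-Z)$, so $H^1(\cH')=0$. Hence $H^0(\cH/\cH')=0$, and $\cH=\cH'$ by induction. Thus $\cH=\cH|_C$ is globally generated and has no sections, so it is zero.

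(2) By (1), we can choose global sections that form a basis at one closed point. On each $C$, their determinant is either zero or nowhere zero. The closed fibre is connected and contains all closed points, so the determinant vanishes nowhere.
\end{proof}

It is well known that blowing up all ideals of minors makes a matrix locally diagonal; see Hu--Li \cite{HL}. The local statement is as follows.

\begin{Lemma}\label{smith}
Let $\varphi$ be a matrix with $r$ rows over a local ring $\cO$. Suppose that $I_k(\varphi)$ is generated by a non-zero-divisor for each $k\le r$. Then the image of $\varphi$ is $\bigoplus l_i\cO u_i$ for a basis $u_1,\dots,u_r$ of $\cO^r$, where $l_i$ divides $l_{i+1}$ and $I_k(\varphi)=(l_1\cdots l_k)$.
\end{Lemma}

\begin{proof}
Some entry $l_1$ generates $I_1(\varphi)$. Row and column operations turn $\varphi$ into $l_1(1\oplus\varphi')$. Then $I_k(\varphi)=l_1^kI_{k-1}(\varphi')$, and induction applies.
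\end{proof}

Assume now that \eqref{incr} holds. A \emph{lattice} is a subsheaf $\cE\subset\cO_X^r$ that is locally of the form $\bigoplus\cO_X(-L_i)u_i$ for a basis $u_1,\dots,u_r$ of $\cO_X^r$. We call such a basis \emph{adapted}.

\begin{Proposition}\label{dict}
Let $R$ be local. The maps $M\mapsto M\cO_X$ and $\cE\mapsto H^0(\cE)$ are inverse bijections between
\begin{itemize}
\item integrally closed modules $M\subset F$ with $\bJ(M)=\bJ$, and
\item lattices $\cE$ such that every $\cE|_C$ is globally generated.
\end{itemize}
Moreover, $H^1(\cE)=H^1(\cO_X^r/\cE)=0$ and $H^0(\cO_X^r/\cE)=F/M$.
\end{Proposition}

\begin{proof}
An invertible ideal has no proper reduction. So $\bJ(M)=\bJ$ if and only if $I_k(M)\cO_X=\cO_X(-D_k)$ for all $k$. By Lemma \ref{smith}, this holds if and only if $M\cO_X$ is a lattice. Now apply \eqref{closure}, Lemma \ref{gg}(1) and (F1).
\end{proof}

For a lattice $\cE$, let $\cS_k$ be the image of $\cO_X^r\cap\cE(L_k)$ in $\cO_{Z_k}^r$. It is the subbundle spanned by the first $k$ vectors of any adapted basis. Put
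$$d_k(C)=\deg\cO_C(-D_k)\ge0,\qquad a_k(C)=-\deg\cS_k|_C\quad\text{if }C\le Z_k.$$

\begin{Lemma}\label{range}
If $\cE$ is globally generated and $C\le Z_k$, then $0\le a_k(C)\le d_k(C)$.
\end{Lemma}

\begin{proof}
The first inequality holds because $\cS_k|_C$ is a subbundle of a trivial bundle. For the second, note that $L_{i_1}+\dots+L_{i_k}\ge D_k+Z_k$ for all $i_1<\dots<i_k$ other than $1<\dots<k$. Restrict the inclusion $\bigwedge^k\cE\subset(\bigwedge^k\cO_X^r)(-D_k)$ to $C$. Its image is then $(\det\cS_k)(-D_k)|_C$. This line bundle is therefore globally generated, and its degree is $d_k(C)-a_k(C)$.
\end{proof}

Let $R$ be local and $J_r$ be $\fkm$-primary. In Zariski's theory, each $C$ corresponds to a simple complete ideal $\fkp_C$ whose Rees valuation is the order along $C$. The sheaf $\fkp_C\cO_X$ is invertible, of degree $1$ on $C$ and of degree $0$ on the other curves \cite{Li}. Thus
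$$J_k=\prod_C\fkp_C^{\,d_k(C)},\qquad J_k^\sharp=\prod_{C\le Z_k}\fkp_C^{\,d_k(C)}.$$

\begin{Definition}\label{type}
The \emph{type} of $M\in\cM(\bJ)$ is $\bA(M)=(A_1,\dots,A_{r-1})$, where
$$A_k=\prod_{C\le Z_k}\fkp_C^{\,a_k(C)}$$
and the $a_k(C)$ are those of the lattice $M\cO_X$. We write $\cM(\bJ,\bA)$ for the set of modules of type $\bA$.
\end{Definition}

The generic fibre of $\cS_k|_C$ depends only on $M$ and the valuation of $C$. Also, $a_k(C)=0$ unless this is a Rees valuation of $J_k$. So the type is independent of $X$. Since $F=M^{**}$, it is an isomorphism invariant of $M$.

\section{Modules associated to a log-concave sequence}

Let $\bJ$ satisfy \eqref{incr}. Then $J_r\subset J_k$ for all $k$. We may assume that $J_r\ne R$ and that only points over $V(J_r)$ have been blown up. Every $C$ is then a component of $L_r$. Let $W$ be the divisor $2L_r$, viewed as a closed subscheme of $X$.

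\begin{Definition}
The \emph{standard pair} consists of $\cO_W^r$ and its subsheaf $\bigoplus\cO_X(-L_i)\cO_W$. A \emph{pair} $(\cV,\cK)$ consists of a vector bundle $\cV$ on $W$ and a subsheaf $\cK$ which together are locally isomorphic to the standard pair. The local bases of $\cV$ given by such isomorphisms are called \emph{adapted}.
\end{Definition}

Two adapted bases differ by an invertible matrix $g$ satisfying
\begin{equation}\label{group}
g_{ij}\in\cO_X(L_j-L_i)\cO_W\qquad(i>j).
\end{equation}
So the first $k$ vectors of an adapted basis span a well-defined subbundle $\cS_k\subset\cV|_{Z_k}$. A lattice $\cE$ gives the pair $(\cO_W^r,\cE/\cO_X(-W)^r)$. Conversely, a pair with a trivialization of $\cV$ gives a lattice, namely the inverse image of $\cK$ in $\cO_X^r$. Since $W\ge L_r+C$, we have $\cK|_C=\cE|_C$.

We construct pairs by regluing the standard one. Let $G_C$ be the group of invertible matrices satisfying \eqref{group} over the local ring of $W$ at the generic point of $C$. A \emph{gluing datum} is a family $g=(g_{p,C})$ with $g_{p,C}\in G_C$, indexed by the curves $C$ and the closed points $p\in C$, in which almost all members are $1$. Let $\Sigma$ be the finite set of points $p$ with some $g_{p,C}\ne1$.

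For a small neighbourhood $U_p$ of $p\in\Sigma$, the set $U_p\setminus\{p\}$ is a disjoint union of open subsets of the components of $W$ through $p$. The matrices $g_{p,C}$, together with the identity on the non-exceptional components, define an automorphism $g_p$ of the standard pair over it. Gluing gives a pair $P(g)$ which is standard on $W\setminus\Sigma$ and has the columns of $g_p$ as an adapted basis on $U_p$.

We describe its restriction to a curve $C$. Let $\kappa(C)$ be the function field, let $t$ be an equation of $C$ at its generic point, and let $\lambda_i$ be the coefficient of $C$ in $L_i$. Divide $\{1,\dots,r\}$ into \emph{blocks}, the maximal intervals on which $\lambda_i$ is constant. For $g\in G_C$, put
$$g^+=(g_{ij})\bmod t,\qquad g^-=(t^{\lambda_j-\lambda_i}g_{ij})\bmod t.$$
Then $g^+$ is block upper triangular, $g^-$ is block lower triangular, and their diagonal blocks agree. Any two matrices in $\GL_r(\kappa(C))$ with these properties come from some $g\in G_C$, as one sees by lifting each entry.

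Regard $\cN_i=\cO_C(-L_i)$ as a subsheaf of $\kappa(C)$ by means of its rational section $t^{\lambda_i}$. If $i$ and $i+1$ lie in one block, then $\cN_i\supset\cN_{i+1}$. For $P(g)=(\cV,\cK)$, the bundles $\cV|_C$ and $\cK|_C$ are the subsheaves of $\kappa(C)^r$ with stalks
\begin{equation}\label{stalks}
(\cV|_C)_p=g_{p,C}^+\,\cO_{C,p}^r,\qquad(\cK|_C)_p=g_{p,C}^-\Big(\bigoplus_i\cN_{i,p}\Big).
\end{equation}
They do not depend on the data chosen for the other curves. We may therefore work on one projective line at a time.

A bundle $\bigoplus\cO(\alpha_i)$ on a projective line is \emph{balanced} if $|\alpha_i-\alpha_j|\le1$ for all $i,j$. Equivalently, each of its twists has $H^0=0$ or $H^1=0$. The following lemma, a form of Rosenbrock's theorem on polynomial matrices \cite{Ro}, will provide the diagonal blocks.

\begin{Lemma}\label{rosen}
Let $C$ be the projective line over any field $\kappa$. Let $\cN_1\supset\dots\supset\cN_n$ be line bundles in $\kappa(C)$, and let $\delta\in\mathbb Z$. There are matrices $h_p\in\GL_n(\kappa(C))$, almost all equal to $1$, such that the bundles $\cA$ and $\cB$ with stalks $h_p\cO_p^n$ and $h_p(\bigoplus\cN_{i,p})$ are both balanced, and $\deg\cA=\delta$.
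\end{Lemma}

\begin{proof}
After twisting $\cB$, we may assume that $\cN_1=\cO$. Choose a balanced bundle $\cA\subset\kappa(C)^n$ of rank $n$ and degree $\delta$. By the elementary divisor theorem, it suffices to find a balanced $\cB\subset\cA$ with $\cA/\cB\cong\bigoplus\cO/\cN_i$. We treat the points in the support of this sheaf one after another. So let $T$ be a sheaf supported at one closed point and generated by $n$ elements. We must find a surjection $\cA\to T$ with balanced kernel.

Choose a coordinate $z$ that is finite at this point. As $T$ is a sum of $n$ cyclic $\kappa[z]$-modules, there are elements $w_1,\dots,w_n$ and integers $c_i\ge0$ such that
$$\{z^jw_i\mid 1\le i\le n,\ 0\le j<c_i\}$$
is a $\kappa$-basis of $T$. Suppose that two of the integers differ by at least two, say $c_1\ge c_2+2$. Replacing $w_2$ by $w_2+z^{c_1-c_2-1}w_1$ preserves the basis property, and adds $1$ to the coefficient of $z^{c_1-1}w_1$ in $z^{c_2}w_2$. So we may assume that this coefficient is non-zero. We can then exchange $z^{c_1-1}w_1$ for $z^{c_2}w_2$, which replaces $(c_1,c_2)$ by $(c_1-1,c_2+1)$ and decreases $\sum c_i^2$. After repeating this and renumbering, the first $\dim_\kappa T$ terms of the sequence
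$$w_1,\dots,w_n,\ zw_1,\dots,zw_n,\ z^2w_1,\dots$$
form a basis of $T$.

Write $\cA\cong\bigoplus\cO(\alpha_i\infty)$ with $\alpha_1\ge\dots\ge\alpha_n\ge\alpha_1-1$, and send the element $1$ of the $i$th summand to $w_i$. Let $\cB$ be the kernel. For every $m$, the monomial basis of $H^0(\cA(m))$ maps to an initial segment of the above sequence. So $H^0(\cA(m))\to T$ is injective or surjective. If $H^0(\cB(m))\ne0$, then this map is surjective and $H^1(\cA(m))=0$, so $H^1(\cB(m))=0$. Thus $\cB$ is balanced.
\end{proof}

The next lemma will provide the off-diagonal blocks.

\begin{Lemma}\label{ext}
Let $\cB_1,\dots,\cB_s$ be balanced bundles on a projective line such that $\sum_{i\le j}\deg\cB_i\ge0$ for all $j$. There is a globally generated bundle $\cG$ with a filtration $\cG=\cG^1\supset\dots\supset\cG^{s+1}=0$ such that $\cG^j/\cG^{j+1}\cong\cB_j$.
\end{Lemma}

\begin{proof}
Let $\cG$ be globally generated of degree $b$, and let $\cB$ be balanced of degree $-m\ge-b$. By induction, it suffices to find an extension $0\to\cB\to\cG'\to\cG\to0$ with $\cG'$ globally generated, that is, with $H^1(\cG'(-1))=0$. If $m\le0$, take the direct sum. Otherwise $\cB^\vee$ is globally generated.

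A globally generated bundle $\bigoplus\cO(c_i\infty)$ of degree $c$ has a map to $\cO(c\infty)$ which is bijective on $H^0$ after twisting by $\cO(-1)$: multiply the $i$th summand by $z^{c_1+\dots+c_{i-1}}$. Apply this to $\cG$ and $\cB^\vee$, and use Serre duality. We obtain maps $\cG\to\cO(b)$ and $\cO(-m)\to\cB$ inducing
$$H^0(\cG(-1))\cong H^0(\cO(b-1)),\qquad H^1(\cO(-m-1))\cong H^1(\cB(-1)).$$
Two coprime forms of degrees $b$ and $m$ give an exact sequence
$$0\to\cO(-m)\to\cO\oplus\cO(b-m)\to\cO(b)\to0.$$
After twisting by $\cO(-1)$, its connecting map is surjective. Pull back and push out this sequence along the two maps. The resulting extension has a surjective connecting map $H^0(\cG(-1))\to H^1(\cB(-1))$, as required.
\end{proof}

\begin{Proposition}\label{pair}
Suppose that integers $0\le a_k(C)\le d_k(C)$ are given for all $k$ and all $C\le Z_k$. There is a pair $(\cV,\cK)$ such that every $\cV|_C$ is trivial, every $\cK|_C$ is globally generated, and $\deg\cS_k|_C=-a_k(C)$ for $C\le Z_k$.
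\end{Proposition}

\begin{proof}
Fix $C$ and omit it from the notation. Let $k_1<\dots<k_s=r$ be the last elements of the blocks, and put $k_0=0$ and $a_0=a_r=0$. The indices $k$ with $C\le Z_k$ are $k_1,\dots,k_{s-1}$.

Apply Lemma \ref{rosen} to the bundles $\cN_i$ of the $j$th block, with $\delta=a_{k_{j-1}}-a_{k_j}$. We get matrices $h_{j,p}$ and balanced bundles $\cA_j$ and $\cB_j$. Since $\deg\cN_i=d_i-d_{i-1}$,
$$\sum_{i\le j}\deg\cA_i^\vee=a_{k_j}\ge0,\qquad\sum_{i\le j}\deg\cB_i=d_{k_j}-a_{k_j}\ge0.$$
By Lemma \ref{ext}, there is a globally generated bundle $\cB$ with a descending filtration whose quotients are $\cB_1,\dots,\cB_s$. Apply the same lemma to the $\cA_j^\vee$ and dualize. This gives a bundle $\cA$ with an ascending filtration whose quotients are $\cA_1,\dots,\cA_s$. It is trivial, because $\cA^\vee$ is globally generated of degree zero.

Split both filtrations at the generic point, so that $\cA$ and $\cB$ lie in $\kappa(C)^r$. At a closed point $p$, lift the bases of the quotients given by the $h_{j,p}$. We obtain
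$$\cA_p=g_p^+\cO_p^r,\qquad\cB_p=g_p^-\Big(\bigoplus\cN_{i,p}\Big),$$
where $g_p^+$ is block upper triangular, $g_p^-$ is block lower triangular, and both have the diagonal blocks $h_{j,p}$. For almost all $p$, both can be taken to be $1$. Lift them to an element $g_{p,C}\in G_C$.

Doing this for every $C$ gives a gluing datum $g$. By \eqref{stalks}, the pair $P(g)$ has $\cV|_C=\cA$ and $\cK|_C=\cB$. The subbundle $\cS_{k_j}|_C$ is the $j$th step of the filtration of $\cA$, which has degree $-a_{k_j}$.
\end{proof}

We come to the main result of this section.

\begin{Theorem}\label{exist}
Let $R$ be local and $\bJ$ log-concave. There is an integrally closed module $M\subset R^r$ with $\bJ(M)=\bJ$. If $J_r$ is $\fkm$-primary, then $\cM(\bJ,\bA)\ne\emptyset$ if and only if $A_k$ divides $J_k^\sharp$ for every $k$.
\end{Theorem}

\begin{proof}
Take a pair as in Proposition \ref{pair}, for any admissible integers $a_k(C)$. By Lemma \ref{gg}(2), $\cV$ is trivial. The pair therefore comes from a lattice $\cE$, and $\cE|_C=\cK|_C$ is globally generated. By Proposition \ref{dict}, $M=H^0(\cE)$ is integrally closed, satisfies $\bJ(M)=\bJ$, and has the chosen integers $a_k(C)$. By Lemma \ref{range}, no other integers occur.
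\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Assume (2), and let $V$ be a discrete valuation ring between $R$ and its quotient field. The elementary divisor theorem for $N\otimes V$ gives $J_{k-1}J_{k+1}V\subset J_k^2V$. Hence $J_{k-1}J_{k+1}\subset\bar{J_k^2}=J_k^2$.

Assume (1). The local case is Theorem \ref{exist}. In general, take a pair as in Proposition \ref{pair} and put $N=H^0(X,\cV/\cK)$. Fitting ideals, integral closures and $H^0$ commute with localization, so we check (2) at each maximal ideal $\mathfrak n$. If no exceptional curve lies over $\mathfrak n$, then $N_{\mathfrak n}\cong\bigoplus R_{\mathfrak n}/(l_i)$, where $l_i$ is an equation of $L_i$, and (2) is clear. Otherwise, the proof of Theorem \ref{exist} and Proposition \ref{dict} give $N_{\mathfrak n}\cong R_{\mathfrak n}^r/M$ with $J_k(M)=J_kR_{\mathfrak n}$.
\end{proof}

\section{Lengths and families of integrally closed modules}

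In this section and the next, $R$ is local, $\bJ$ is log-concave, and $J_r$ is $\fkm$-primary. The divisors $D_k$, $L_k$, $Z_k$ and $W$ are then supported on $Y$. For a type $\bA$, write $A_k\cO_X=\cO_X(-\Gamma_k)$. Recall that $\langle I,I'\rangle=-D\cdot D'$ if $I\cO_X=\cO_X(-D)$ and $I'\cO_X=\cO_X(-D')$. For $M\in\cM(\bJ)$, put
$$\delta(M)=\ell_R(R/J_r)-\ell_R(F/M).$$
We begin with the numerical result, which is Theorem \ref{main2}(2).

\begin{Theorem}\label{length}
If $M\in\cM(\bJ,\bA)$, then
$$\delta(M)=-\sum_{k=1}^{r-1}\big(\Gamma_k\cdot L_k+(D_k-\Gamma_k)\cdot L_{k+1}\big).$$
\end{Theorem}

\begin{proof}
Let $\cE=M\cO_X$, and put $L_0=0$, $Z_0=L_1$ and $\cS_0=0$. The sheaves $\cE_k=\cE+\cO_X(-L_k)^r$ descend from $\cE_0=\cO_X^r$ to $\cE_r=\cE$. An adapted basis shows that the natural map from $\cO_X(-L_k)^r$ induces
$$(\cO_{Z_k}^r/\cS_k)(-L_k)\cong\cE_k/\cE_{k+1}.$$
For $k\ge1$, the bundle $\cO_{Z_k}^r/\cS_k$ has degree $a_k(C)$ on $C$. For the diagonal lattice $\bigoplus\cO_X(-L_i)$, the corresponding bundle is trivial. Comparing the two by (F3), we get
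$$\ell_R(F/M)=\chi(\cO_X^r/\cE)=\sum_{i=1}^r\chi(\cO_{L_i})-\sum_{k=1}^{r-1}\Gamma_k\cdot Z_k.$$
Also by (F3),
$$\ell_R(R/J_r)=\chi(\cO_{D_r})=\sum_{i=1}^r\chi(\cO_{L_i})-\sum_{k=1}^{r-1}D_k\cdot L_{k+1}.$$
Subtract the first equality from the second, and use $Z_k=L_{k+1}-L_k$.
\end{proof}

For the rest of this section, $R$ contains an algebraically closed field $\kappa$ that maps onto $R/\fkm$. Then $W$ is a projective curve over $\kappa$. Lattices and pairs are defined in the same way after base change to a $\kappa$-algebra.

\begin{Theorem}\label{moduli}
The set $\cM(\bJ)$ is the set of closed points of a smooth locally closed subscheme of the Quot scheme of $F/J_rF$. Its irreducible components are the sets $\cM(\bJ,\bA)$, where $A_k$ divides $J_k^\sharp$ for all $k$. Any two points of a component are joined by a rational curve in it, and
$$\dim\cM(\bJ,\bA)=\sum_{i>j}\chi(\cO_{L_i-L_j})-r\sum_{k=1}^{r-1}\Gamma_k\cdot Z_k.$$
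\end{Theorem}

We first adapt to pairs the usual method of connecting vector bundles on a curve by elementary matrices.

\begin{Lemma}\label{connect}
Suppose that two pairs have the same degrees $\deg\cV|_C$ for all $C$, and the same degrees $\deg\cS_k|_C$ for all $C\le Z_k$. Then they are isomorphic to the fibres at $0$ and $1$ of a pair on $W\times\mathbb A^1$.
\end{Lemma}

\begin{proof}
Every pair is isomorphic to some $P(g)$: choose an adapted basis on a dense open set and at each remaining point. Changing these choices replaces $g_{p,C}$ by $\gamma_Cg_{p,C}u_p$, where $\gamma_C\in G_C$ and $u_p$ is an automorphism of the standard pair at $p$. Write the two pairs as $P(g)$ and $P(g')$.

Let $E_C\subset G_C$ be the subgroup generated by the elementary matrices that lie in $G_C$. It is normalized by the diagonal matrices. Every element of $G_C$ is the product of an element of $E_C$ and a diagonal matrix. Indeed, its first column has a unit entry in the first block, so a row operation within that block makes the upper left entry a unit. The operations that then clear the first row and column satisfy \eqref{group}, and we continue by induction.

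Accordingly, write $g=\varepsilon\theta$ and $g'=\varepsilon'\theta'$, where $\varepsilon,\varepsilon'$ have their members in the groups $E_C$, and $\theta,\theta'$ are diagonal. The $i$th entries of $\theta$ and $\theta'$ define line bundles $\mathcal P_i$ and $\mathcal P_i'$ on $W$. For $\eta\in E_C$, each diagonal block of $\eta^+$ has determinant $1$. By \eqref{stalks}, the hypothesis thus says that $\deg\mathcal P_i|_C$ and $\deg\mathcal P_i'|_C$ have the same sum over each block of $C$.

A diagonal matrix with entries $u$ and $u^{-1}$ in two positions of one block, and $1$ elsewhere, lies in $E_C$. By moving such factors between $\varepsilon'$ and $\theta'$, we may assume that $\deg\mathcal P_i|_C=\deg\mathcal P_i'|_C$ for all $i$ and $C$. Then $\mathcal P_i\cong\mathcal P_i'$ by Lemma \ref{gg}(2). This means that $\theta'_{p,C}=\gamma_C\theta_{p,C}u_p$ with $\gamma_C$ and $u_p$ diagonal. Hence $P(g')\cong P(\eta g)$, where
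$$\eta_{p,C}=\gamma_C^{-1}\varepsilon'_{p,C}\gamma_C\,\varepsilon_{p,C}^{-1}\in E_C.$$
Write each of the finitely many $\eta_{p,C}\ne1$ as a product of elementary matrices in $G_C$, and multiply their off-diagonal entries by the coordinate $\tau$ of $\mathbb A^1$. The resulting datum $\eta(\tau)g$ glues the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moduli}]
For a finitely generated $\kappa$-algebra $\Lambda$, a $\Lambda$-point of the Quot scheme is an $R\otimes\Lambda$-submodule $N\subset F\otimes\Lambda$ that contains $J_rF\otimes\Lambda$ and has $\Lambda$-projective quotient. Consider the conditions
$$I_k(N)\cO_{X_\Lambda}=\cO_{X_\Lambda}(-D_k)\qquad(1\le k\le r).$$
The inclusion $I_k(N)\subset J_k\otimes\Lambda$ is a closed condition. Given it, equality fails on a closed subset of $Y_\Lambda$, so equality is an open condition. Thus we obtain a locally closed subscheme. By Lemma \ref{smith}, its points are those $N$ for which $N\cO_{X_\Lambda}$ is a lattice.

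The numbers $a_k(C)$ are locally constant on this subscheme. By \eqref{closure} and Theorem \ref{length}, so is $\ell_R(F/\bar N)$. Since $\ell_R(F/N)$ is locally constant too, the condition $N=\bar N$ defines an open and closed subscheme. This is our scheme structure on $\cM(\bJ)$. Each $\cM(\bJ,\bA)$ is open and closed in it.

\medskip
\noindent\emph{Smoothness.} Let $M\in\cM(\bJ)$ and $\cE=M\cO_X$. Let $\Lambda$ be Artinian local, and let $\cE_\Lambda$ be a lattice lifting $\cE$. Both $\cE_\Lambda$ and $\cO_{X_\Lambda}^r/\cE_\Lambda$ are flat over $\Lambda$, and $H^1$ vanishes on their closed fibres. Hence $N=H^0(\cE_\Lambda)$ maps onto $M$ and generates $\cE_\Lambda$, and its quotient $H^0(\cO_{X_\Lambda}^r/\cE_\Lambda)$ is $\Lambda$-free. Any other deformation of $M$ that generates $\cE_\Lambda$ is contained in $N$ and has the same colength. So deformations of $M$ in $\cM(\bJ)$ correspond bijectively to lattices lifting $\cE$.

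Let $\cT$ be the quotient of $\mathcal End(\cO_X^r)$ by the sheaf of endomorphisms that preserve $\cE$. Locally,
\begin{equation}\label{tangent}
\cT\cong\bigoplus_{i>j}\cO_{L_i-L_j}.
\end{equation}
Let $\Lambda'\to\Lambda$ be a surjection of Artinian local algebras with one-dimensional kernel $\kappa\epsilon$. Local lifts of $\cE_\Lambda$ exist, because an adapted basis can be lifted. Transition matrices between adapted bases also lift, so any two local lifts have adapted bases that agree modulo $\epsilon$. They therefore differ by $1+\epsilon\xi$, with $\xi$ unique in $\cT$. Thus the local lifts form a torsor under $\cT$. This sheaf is globally generated, so $H^1(\cT)=0$ and a global lift exists. Hence $\cM(\bJ)$ is smooth at $M$, of dimension $\dim H^0(\cT)=\chi(\cT)$.

\medskip
\noindent\emph{Irreducibility.} Let $M_0,M_1\in\cM(\bJ,\bA)$. By Lemma \ref{connect}, their pairs are the fibres at $0$ and $1$ of a pair $(\cV,\cK)$ on $W\times\mathbb A^1$. Since $H^1(\cO_W)=0$, the given bases of $\cV_0$ and $\cV_1$ extend simultaneously to sections of $\cV$ over a neighbourhood $U$ of $\{0,1\}$. After shrinking $U$, these sections trivialize $\cV$, and $\cK_\tau|_C$ is globally generated for all $\tau\in U$ and all $C$.

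By Proposition \ref{dict}, each closed point $\tau\in U$ gives a module $M_\tau\in\cM(\bJ,\bA)$. The sheaf $\cV/\cK$ is flat over $U$, and its fibres have $H^0=F/M_\tau$ and $H^1=0$. Its direct image is therefore a locally free quotient of $(F/J_rF)\otimes\cO_U$. This defines a morphism $U\to\cM(\bJ,\bA)$ through $M_0$ and $M_1$. So $\cM(\bJ,\bA)$ is irreducible when it is non-empty, and Theorem \ref{exist} says when that happens.

\medskip
\noindent\emph{Dimension.} The sheaf $\cT$ is defined for any pair, as the quotient of $\mathcal End(\cV)$ by the endomorphisms that preserve $\cK$. By \eqref{tangent}, it is flat in families. By Lemma \ref{connect}, we may therefore compute $\chi(\cT)$ for the pair
$$\cV=\bigoplus\cO_W(\Delta_i),\qquad\cK=\bigoplus\cO_X(-L_i)\cO_W(\Delta_i),$$
where $\Delta_i=\Gamma_i-\Gamma_{i-1}$ and $\Gamma_0=\Gamma_r=0$. We find
$$\chi(\cT)=\sum_{i>j}\chi(\cO_{L_i-L_j})+\sum_{i>j}(\Delta_i-\Delta_j)\cdot(L_i-L_j).$$
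Since $\sum\Delta_i=0$, the last sum is $r\sum\Delta_i\cdot L_i=-r\sum\Gamma_k\cdot Z_k$.
\end{proof}

\section{Indecomposability}

The residue field is again arbitrary. We show that certain types consist entirely of indecomposable modules.

\begin{Theorem}\label{indec}
Let $r\ge2$ and $J_1\ne R$. Suppose that all curves $C$ with $d_r(C)>0$ lie in one connected component $Z$ of $Z_{r-1}$. Then every $M\in\cM(\bJ)$ whose type satisfies $A_{r-1}=J_{r-1}^\sharp$ is indecomposable.
\end{Theorem}

\begin{proof}
Suppose that $M=M'\oplus M''$. Taking double duals gives $F=F'\oplus F''$, and $\cE=M\cO_X$ splits as $\cE'\oplus\cE''$. The bundle $\cS_{r-1}$ splits accordingly. So the line bundle $\mathcal Q=\cO_Z^r/\cS_{r-1}$ is the direct sum of a quotient of $F'\otimes\cO_Z$ and a quotient of $F''\otimes\cO_Z$. As $Z$ is connected, one of the summands is zero, say the second.

We claim that every $\cE''|_C$ is trivial. If $C\not\le Z$, then $\cE|_C$ is globally generated of degree $d_r(C)=0$, and the claim is clear. Let $C\le Z$. In an adapted basis, the natural map $\cO_C(-L_r)^r\to\cE|_C$ kills the first $r-1$ summands. It identifies $\mathcal Q(-L_r)|_C$ with a subbundle $\mathcal L$ of $\cE|_C$, and $\mathcal L\subset\cE'|_C$ by our choice of summand. Moreover,
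$$\deg\mathcal L=a_{r-1}(C)+d_r(C)-d_{r-1}(C)=d_r(C)=\deg\cE|_C.$$
Thus $\cE|_C/\mathcal L$ is globally generated of degree zero, and hence trivial. So is its direct summand $\cE''|_C$.

By Lemma \ref{gg}(2), $\cE''$ is trivial. Hence $M''=H^0(\cE'')$ is free, and $M''=F''$. Since $M\subset J_1F\subset\fkm F$, we conclude that $M''=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
The hypothesis implies that $Z_{r-1}$ contains every exceptional curve, so it is connected. A module with $A_{r-1}=J_{r-1}^\sharp$ exists by Theorem \ref{exist}, and it is indecomposable by Theorem \ref{indec}.
\end{proof}

Kodiyalam's criterion \cite[Theorem 5.7]{Ko} deduces indecomposability from the simplicity of $J_r$. We can now say exactly when indecomposability follows from $\bJ$.

\begin{Corollary}
All modules in $\cM(\bJ)$ are indecomposable if and only if there are no log-concave sequences $\bJ'$ and $\bJ''$, of positive lengths with sum $r$, such that
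$$J_k=\bar{\sum_{i+j=k}J_i'J_j''}\qquad(1\le k\le r).$$
\end{Corollary}

\begin{proof}
We have $I_k(M'\oplus M'')=\sum_{i+j=k}I_i(M')I_j(M'')$. So a decomposition gives such sequences. Conversely, such sequences come from integrally closed modules by Theorem \ref{exist}, and their direct sum lies in $\cM(\bJ)$.
\end{proof}

\section{Consequences}

Let $R$ be local. Our first consequence gives the best bounds on the colength in terms of $\bJ$.

\begin{Corollary}\label{bounds}
Let $\bJ$ be log-concave with $J_r$ $\fkm$-primary. Every $M\in\cM(\bJ)$ satisfies
$$\sum_{k=1}^{r-1}\big(\langle J_k,J_k\rangle-\langle J_k,J_{k-1}\rangle\big)\le\delta(M)\le\sum_{k=1}^{r-1}\big(\langle J_k,J_{k+1}\rangle-\langle J_k,J_k\rangle\big).$$
Both bounds are attained for every $\bJ$. Equality holds on the left exactly when all $A_k=J_k^\sharp$, and on the right exactly when all $A_k=R$.
\end{Corollary}

\begin{proof}
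By Theorem \ref{length}, $\delta(M)=\sum(\Gamma_k\cdot Z_k-D_k\cdot L_{k+1})$. By Lemma \ref{range}, $D_k\cdot Z_k\le\Gamma_k\cdot Z_k\le0$, with equality exactly in the stated cases. These cases occur by Theorem \ref{exist}.
\end{proof}

If $M$ has no free direct summand, then $\cO_X(-L_k)\subset\fkm\cO_X$. The $k$th term on the left is then at least $\langle J_k,\fkm\rangle=\ord(J_k)\ge k$. So Corollary \ref{bounds} refines Hayasaka's inequality $\delta(M)\ge\binom r2$ for such modules \cite[Theorem 4.4]{H2}. When $R/\fkm$ is infinite, the Buchsbaum--Rim multiplicity satisfies $e(M)=e(J_r)-\delta(M)$ by \cite[Corollary 4.3]{KM}. Hence Theorem \ref{main2} also lists all multiplicities that occur for a given $\bJ$.

Next we treat square matrices, or equivalently, maximal Cohen--Macaulay modules over the curves in $\Spec R$.

\begin{Corollary}
Let $0\ne f\in R$, and let $J_1,\dots,J_{r-1}$ be non-zero complete ideals. There is an $r\times r$ matrix $\varphi$ with $\det\varphi=f$ and $\bar{I_k(\varphi)}=J_k$ for $k<r$ if and only if $(J_1,\dots,J_{r-1},fR)$ is log-concave.
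\end{Corollary}

\begin{proof}
Necessity follows from Theorem \ref{main1}. Conversely, take $M$ as in Theorem \ref{exist}. The bundle $M\cO_X$ is globally generated of degree zero on each $C$, so it is trivial by Lemma \ref{gg}(2). Thus $M$ is free. A basis of $M$, with one vector multiplied by a suitable unit, gives $\varphi$.
\end{proof}

We now show that Theorem \ref{main1} is special to rational surface singularities and does not extend to higher dimension. Say that a Noetherian normal local domain has the \emph{realization property} if every sequence of non-zero complete ideals with
$$J_{k-1}J_{k+1}\subset\bar{J_k^2}\qquad(1\le k\le r-1)$$
is $\bJ(M)$ for a submodule $M$ of a free module of rank $r$. These inclusions are always necessary, by the valuation argument in the proof of Theorem \ref{main1}.

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item A two-dimensional complete normal local domain with algebraically closed residue field has the realization property if and only if it is a rational singularity.
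\item No regular local ring of dimension at least three has the realization property.
\end{enumerate}
\end{Theorem}

\begin{proof}
Over a rational singularity as in (1), choose a desingularization $X$ on which all $J_k$ become invertible. It satisfies (F1)--(F3) by \cite{Li}, and the given inclusions imply \eqref{incr}. Nothing else was used for Lemma \ref{gg}, Propositions \ref{dict} and \ref{pair}, or the first assertion of Theorem \ref{exist}. So the ring has the realization property.

Conversely, the realization property forces the square of every complete ideal $J$ to be complete. Indeed, let $0\ne f\in\bar{J^2}$, and choose $M$ with $\bJ(M)=(J,(f))$. A non-zero principal ideal has no proper reduction, so
$$f\in I_2(M)\subset I_1(M)^2\subset J^2.$$
By Cutkosky's theorem \cite{Cu}, a ring as in (1) is a rational singularity if the squares of its complete ideals are complete. This proves (1).

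For (2), we use a well-known example. Let $x,y,z$ be part of a regular system of parameters, with weights $21,14,6$. The ideal $J=\bar{(x^2,y^3,z^7)}$ is generated by the monomials of weight at least $42$, and $\bar{J^2}$ by those of weight at least $84$ \cite{KS}. The monomial $xy^2z^6$ has weight $85$, and none of its divisors has weight $42$. So it lies in $\bar{J^2}\setminus J^2$.
\end{proof}

We end with two examples, in which $R$ is regular local with an algebraically closed coefficient field $\kappa$, and $\fkm=(x,y)$.

\begin{Example}
Let $\bJ=(\fkm^c,\fkm^d)$ with $c\ge1$ and $n=d-2c>0$. Then $J_1^\sharp=\fkm^c$, so $\cM(\bJ)$ has $c+1$ components, with $A_1=\fkm^a$ for $0\le a\le c$. The $a$th component contains the integral closure of
$$\fkm^{c-a}\begin{pmatrix}x^a\\y^a\end{pmatrix}+\fkm^{d-c}R^2.$$
Its dimension is $\binom{n+1}2+2an$, and its members have $\delta(M)=c(d-c)-an$. For $a=c$, all of them are indecomposable.
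\end{Example}

\begin{Example}\label{kac}
Let $x_1,\dots,x_s$ be pairwise non-proportional linear forms in $x,y$, and put $\fkp_j=(x_j)+\fkm^2$. Choose integers $0<n_j<r$, and let
$$J_k=\prod_{j=1}^s\fkm^{\min(k,n_j)}\,\fkp_j^{\max(k-n_j,0)}.$$
Obtain $X$ by blowing up $\fkm$ and then the $s$ points corresponding to the $x_j$. Call the exceptional curves $C_0,C_1,\dots,C_s$, and write $\fkm\cO_X=\cO_X(-H)$. Then
$$L_i=sH+\sum_{n_j<i}C_j.$$
So $\bJ$ is log-concave, and all $J_k^\sharp=R$. A lattice is given by subbundles of rank $n_j$ of $\cO_{C_j}^r$, for $1\le j\le s$. If it is globally generated, these subbundles are constant by Lemma \ref{range}. Conversely, suppose that they are constant. Then $\cE|_{C_j}\cong\cO^{n_j}\oplus\cO(1)^{r-n_j}$, and $\cE|_{C_0}$ contains the trivial bundle $\cO_{C_0}(-L_r)^r$. So $\cE$ is globally generated.

The modules in $\cM(\bJ)$ therefore correspond to the points of
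$$\Gr(n_1,\kappa^r)\times\dots\times\Gr(n_s,\kappa^r),$$
and $\GL_r(R)$ acts through $\GL_r(\kappa)$. Their isomorphism classes are those of $s$-tuples of subspaces of $\kappa^r$, and a module is indecomposable exactly when its tuple is. By Kac's theorem \cite{Ka}, $\cM(\bJ)$ contains an indecomposable module if and only if $(r;n_1,\dots,n_s)$ is a positive root of the star-shaped graph with $s$ arms of length one.
\end{Example}

The following problem remains. By Example \ref{kac}, an answer has to account for the root systems of these graphs.

\begin{Question}
For which $\bJ$ and $\bA$ does $\cM(\bJ,\bA)$ contain an indecomposable module?
\end{Question}

\end{document}
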